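\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rs}{\rho_{\rm surf}}
\newcommand{\rb}{\rho_{\rm bott}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\uu}{\underline u}
\newcommand{\uh}{\underline h}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global and optimal approximation of arbitrarily stratified hydrostatic flows by the multi-layer shallow water system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free-surface hydrostatic Euler equations in one horizontal dimension, with the thickness diffusivity of Gent and McWilliams. Adim proved that they are approximated at the rate $1/N^2$ by shallow water systems with $N$ layers, for as long as the solution exists, is strictly stratified and has two bounded derivatives in the density variable.

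We remove these three restrictions. Solutions are global for data and shear of any size, with bounds independent of $N$. On every bounded time interval, suitably chosen layers achieve the rate $1/N^2$ for any monotone density profile, even when the data are only measurable in the vertical variable. In general no choice of layers gives a better rate. Finally, we show that convergence is uniform for all times in a closed basin, and that this fails on the line.
\end{abstract}

\section{Introduction}

\paragraph{Equations at stake}
We label the material sheets of the fluid by $a\in[0,1]$, from the surface to the bottom. A \emph{stratification} consists of a finite positive Borel measure $\mu$ on $[0,1]$, which gives the thickness of the sheets at rest, and a non-decreasing density profile $\rho:[0,1]\to I:=[\rs,\rb]$, where $0<\rs<\rb$. The thickness $h\,d\mu$ and the horizontal velocity $u$ obey
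\begin{equation}\label{sys}
\left\{\begin{array}{l}
\pt h+\px(hu)=\kappa\px^2h,\\[1mm]
\pt u+\big(u-\kappa\frac{\px h}{h}\big)\px u+\frac{g}{\rho(a)}\px\psi(t,x,\rho(a))=0,
\end{array}\right.
\end{equation}
where $\kappa>0$ is the diffusivity of \cite{GM} and the Montgomery potential is
\[
\psi(t,x,r)=\int\min(r,\rho(b))\,\big(h(t,x,b)-1\big)\,d\mu(b).
\]
If $\mu$ has $N$ atoms, of masses $m_i$, and no other part, then \eqref{sys} is the multi-layer shallow water system with depths $m_ih_i$. The continuously stratified system of \cite{Adim,BD} corresponds to an affine $\rho$, so that the label can be identified with the density $r\in I$, and to $d\mu=\uh(r)dr$. We refer to this case as that of \emph{density labels}. General profiles, which were considered in \cite{ABD}, also allow for density jumps and for homogeneous regions with shear.

\paragraph{Stability aspects}
For $\kappa=0$ the multi-layer system need not be hyperbolic. For $\kappa>0$ there is diffusion on $h$, but no viscosity on $u$. Bianchini and Duch\^ene \cite{BD} constructed solutions of the continuously stratified system for a time which shrinks as the shear and the data grow. Adim \cite[Theorem 4.5]{Adim} obtained a time of the same form for the multi-layer system, uniformly in $N$.

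The convergence theorem \cite[Theorem 5.5]{Adim} is accordingly conditional. It uses density labels, with $\uh\in W^{2,\infty}$ bounded away from zero, and assumes a solution on $[0,T]$ which does not cavitate and is $W^{2,\infty}$ in the density. The conclusion is an error $\mathcal O(N^{-2})$ for equidistributed densities and $N$ large enough.

\paragraph{Main results}
Theorem \ref{global} shows that Sobolev solutions of \eqref{sys} are global. There is no condition on the size of the data or of the shear, and no regularity in $a$ is required. The bounds depend on $(\mu,\rho)$ only through $I$ and the total depth, so they are uniform in $N$.

Our main result is Theorem \ref{main}. It gives the rate $N^{-2}$ \emph{for every $T$, every $N$ and every stratification with $\mu$ atomless}, by either of two constructions.
\begin{itemize}
\item If the data are smooth and localized in $x$, and \emph{only measurable in $a$}, we select at most $N$ sheets and assign depths to them. This selection is not explicit.
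\item If the data have bounded variation in $a$, we average over explicit layers.
\end{itemize}
Theorem \ref{lower} shows that the exponent $2$ is optimal, even for smooth data and a free choice of densities, depths and initial values of the layers.

It remains to ask whether one may take $T=\infty$. For the averaged layers, the answer is no on the line (Theorem \ref{line}). In a closed basin, convergence in the energy norm is uniform on $[0,\infty)$ for data of any size (Theorem \ref{basin}), but we obtain no rate there. Throughout, $\kappa>0$ is fixed and we claim no uniformity as $\kappa\to0$.

Two arguments are central.
\begin{enumerate}
\item Both $u$ and $v=u-\kappa\px\log h$ satisfy a maximum principle, with the same force. This force is bounded by the total depth times $\sup|u-v|$, and the energy controls the total depth.
\item A positive quadrature with $N$ nodes reproduces $\psi$ up to $\mathcal O(N^{-2})$ without any vertical regularity. Smoothness in $(t,x)$ is used instead, and the exactness conditions are distributed over dyadic vertical scales.
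\end{enumerate}

\paragraph{Related works}
Besides \cite{Adim}, the closest work is that of Adim, Bianchini and Duch\^ene \cite{ABD}. They prove stability with respect to rough profiles near a given solution, within its time of existence, and justify the bilayer model. They use the equation for $v$, which comes from the Bresch--Desjardins entropy and two-velocity hydrodynamics \cite{BDZ}. We borrow from them this formulation, and the combination of bounds uniform in $a$ with errors integrated in $a$.

For one layer, $(h,v)$ solves the viscous shallow water equations. Global strong solutions are then due to Haspot \cite{Haspot}, by means of an $L^\infty$ bound on the effective velocity; see also \cite{CDNP}. A periodic viscous bilayer model is treated in \cite{ZLO}. We know of no earlier global result for a continuous stratification in \eqref{sys}, or uniform in $N$.

Bounding positive quadratures by finite-dimensional approximation is a known technique \cite{Novak,SU}, and our allocation across scales is in the spirit of Smolyak \cite{Smolyak}. The passage from linear to nonlinear instability in Theorem \ref{line} follows a classical scheme \cite{GS,Henry}.

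\paragraph{Outline of the paper}
Sections \ref{s2} and \ref{s3} contain the notation and the tools. Global well-posedness is proved in Section \ref{s4}, and convergence in Section \ref{s5}. Section \ref{s6} deals with optimality and infinite times.

\section{Notations and conventions}\label{s2}

Rescaling $t$, $x$ and $\mu$, we set $g=\kappa=1$. The variable $x$ lies in $\R$ or in a torus $\R/2L\mathbb Z$; statements involving the Schwartz class $\mathcal S$ concern $\R$. Sobolev indices are integers. We put
\[
\eta(r)=\int_{\{\rho>r\}}(h-1)\,d\mu,\qquad \zeta=\int(h-1)\,d\mu,\qquad F(r)=-\frac1r\px\psi(r).
\]
These are the displacement of the isopycnals, that of the free surface, and the force. Note that $\psi(r)=\int_0^r\eta$, that $\eta(r)=\zeta$ for $r<\rs$, and hence that $\psi(\rs)=\rs\zeta$.

The state of a sheet is $Z=(\ell,u,v)$, where $\ell=\log h$ and $v=u-\px\ell$. In these variables \eqref{sys} reads
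\begin{equation}\label{ext}
\left\{\begin{array}{l}
\pt\ell+\px v=-v(u-v),\\
\pt u=-v\px u+F(\rho(a)),\\
\pt v-\px^2v=(u-2v)\px v+F(\rho(a)),
\end{array}\right.
\end{equation}
with
\begin{equation}\label{force}
F(r)=-\int \Gamma(r,\rho)\,e^\ell(u-v)\,d\mu,\qquad \Gamma(r,r')=\min(1,r'/r).
\end{equation}
Conversely \eqref{ext} implies $\pt(\px\ell-u+v)=0$, so the relation $v=u-\px\ell$ propagates. We abbreviate \eqref{ext} as $\cL Z=Q(Z,Z)+F(\rho(a))\be$, where $\cL Z$ is the left-hand side, $\be=(0,1,1)$, and
\[
Q(Z_1,Z_2)=\big(-v_1(u_2-v_2),\ -v_1\px u_2,\ (u_1-2v_1)\px v_2\big).
\]

\begin{itemize}
\item $X^s$ is the Hilbert space of triples $Z$ such that $\ell$, $\tilde u=u-\uu$ and $\tilde v=v-\uu$ belong to $H^s$ for some constant $\uu$, with
\[
\|Z\|_s^2=\uu^2+|\ell|_{H^s}^2+|\tilde u|_{H^s}^2+|\tilde v|_{H^s}^2.
\]
The background velocity $\uu$ may depend on $a$, but not on $t$. On the torus we set $\uu=0$.
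\item $X^s_c$ is the closed subspace where $u-v=\px\ell$. The map $q(Z)=e^\ell-1$ is smooth from $X_c^s$ to $H^{s+1}$, and its derivatives are bounded on bounded sets.
\item \emph{Data of size $M$ in $X^s$} consist of a stratification with $\mu([0,1])\le M$ and a Borel map $Z^0:[0,1]\to X_c^s$ with $\sup_a\|Z^0(a)\|_s\le M$. Thus the ratio $h^0$ of the initial thickness to the thickness at rest is bounded below, while the latter is arbitrary.
\item A \emph{solution} is Borel in $a$, and satisfies $Z(\cdot,a)\in C([0,T];X_c^s)$ and $\px v(\cdot,a)\in L^2(0,T;H^s)$ with bounds uniform in $a$.
\item For a multi-layer solution we write $m_i,\rho_i,Z_i$ and $\psi_N,\eta_N,\zeta_N$.
\end{itemize}
Unless otherwise stated, constants depend only on $s,M,T,I,L$ and on the bounds assumed in the statement at hand.

\section{Technical tools}\label{s3}

For $\sigma\ge1$, the algebra property of $H^\sigma$ and the usual commutator estimate give
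\begin{equation}\label{prod}
|Q(Z_1,Z_2)|_{H^\sigma}\le C\|Z_1\|_\sigma\|Z_2\|_{\sigma+1},\qquad
|(b\,\px f,f)_{H^\sigma}|\le C|\px b|_{H^{\max(1,\sigma-1)}}|f|^2_{H^\sigma}.
\end{equation}
If $\av\cdot$ is an average over labels, bilinearity gives
\begin{equation}\label{cov}
\av{Q(Z,Z)}-Q(\av Z,\av Z)=\av{Q(Z-\av Z,Z-\av Z)}.
\end{equation}

\begin{lemma}\label{linear}
Let $\sigma\ge1$, let $Z$ be bounded by $K$ in $L^\infty(0,T;X^{\max(\sigma,2)})$, and let $R\in L^1(0,T;H^\sigma)^3$. For each initial value in $X^\sigma$, the system $\cL Y=Q(Z,Y)+R$ has a unique solution $Y=(\dot\ell,\dot u,\dot v)\in C([0,T];X^\sigma)$ with $\px\dot v\in L^2(0,T;H^\sigma)$, and
\[
\|Y(t)\|_\sigma\le e^{C(1+K^2)t}\Big(\|Y(0)\|_\sigma+\int_0^t|R|_{H^\sigma}\Big).
\]
\end{lemma}
\begin{proof}
One solves a transport-diffusion equation for $\dot v$ and a transport equation for $\dot u$ (see \cite[Chapter 3]{BCD}), and then integrates in time to find $\dot\ell$. In the $H^\sigma$ energy estimate, the terms $\px\dot v$ and $(u-2v)\px\dot v$ contribute at most $C(1+K)|\px\dot v|_{H^\sigma}\|Y\|_\sigma$. Young's inequality and the dissipation $|\px\dot v|_{H^\sigma}^2$ take care of them. By \eqref{prod} and the algebra property, the other terms of $Q$ contribute at most $CK\|Y\|_\sigma^2$.
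\end{proof}

\begin{lemma}\label{sheet}
Let $\sigma\ge1$ and let $Z_1,Z_2$ be bounded in $C([0,T];X^{\sigma+1})$, with $\cL Z_j=Q(Z_j,Z_j)+R_j$. Then
\[
\|(Z_1-Z_2)(t)\|_\sigma\le C\Big(\|(Z_1-Z_2)(0)\|_\sigma+\int_0^t|R_1-R_2|_{H^\sigma}\Big).
\]
\end{lemma}
\begin{proof}
The difference $Y$ solves $\cL Y=Q(Z_1,Y)+Q(Y,Z_2)+R_1-R_2$. Apply Lemma \ref{linear}, \eqref{prod} and Gronwall's lemma.
\end{proof}

We shall use Richter's theorem \cite[Theorem 1.24]{Schm}: given $n$ real integrable functions on a measure space, there is a positive combination of at most $n$ Dirac masses which gives them the same integrals.

\begin{lemma}\label{quad}
Let $(\mu,\rho)$ be a stratification, with $\mu$ atomless of mass at most $M$. Let $f$ be a strongly measurable map from $[0,1]$ to a Banach space, with $\sup\|f\|\le K$. Assume that for each $n\ge1$ there is a Borel map $f_n$, with values in a subspace of dimension at most $n$, such that $\sup\|f-f_n\|\le Kn^{-3}$. Then for each $N\ge1$ there is a positive combination $\nu$ of at most $N$ Dirac masses, with the same mass as $\mu$, such that
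\[
\sup_{r\in I}\Big\|\int\min(r,\rho)\,f\,d(\nu-\mu)\Big\|\le \frac{C(M,I)K}{N^2}.
\]
\end{lemma}
\begin{proof}
For $N<27$ a single Dirac mass suffices. Otherwise let $J$ be the largest integer with $27\cdot2^J\le N$. The function $a\mapsto\mu([0,a])+\rho(a)-\rs$ is non-decreasing, with values in $[0,B)$ for $B=M+\rb$. Call \emph{cells of level $j$} the preimages of the $2^j$ half-open dyadic subintervals of $[0,B)$. They are intervals. Since $\mu$ is atomless, the mass of such a cell and the oscillation of $\rho$ on it are at most $2^{-j}B$.

Put $n_j=\lceil2^{3(J-j)/4}\rceil$ for $0\le j\le J$. Apply Richter's theorem to the indicators of the cells of level $J$, together with the coordinates of $1_Af_{n_j}$ and $1_A\rho f_{n_j}$ for all cells $A$ of level $j\le J$. The number of these functions is at most
\[
2^J+\sum_{j=0}^J2^{j+1}n_j\le2^J\Big(1+4\sum_{l\ge0}2^{-l/4}\Big)\le N.
\]
The resulting measure $\nu$ agrees with $\mu$ on every cell of level at most $J$.

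Fix $r$. By monotonicity, there is at most one cell of level $j$ on which $\rho-r$ takes both positive and negative values. Let $p_j=r$ on that cell, and $p_j=\min(r,\rho)$ elsewhere. Then $p_j$ equals either $r$ or $\rho$ on each cell of level $j$, and
\[
\int|\min(r,\rho)-p_j|\,d(\mu+\nu)\le2B^24^{-j}.
\]
Set $p_{-1}=0$. The function $p_j-p_{j-1}$ is affine in $\rho$ on each cell of level $j$. Its product with $f_{n_j}$ is therefore integrated exactly, and
\[
\Big\|\int(p_j-p_{j-1})f\,d(\nu-\mu)\Big\|\le CK4^{-j}n_j^{-3}\le CK4^{-J}2^{-(J-j)/4}.
\]
Summing over $j$ and adding the contribution of $\min(r,\rho)-p_J$ gives the bound $CK4^{-J}$.
\end{proof}

\section{Global well-posedness}\label{s4}

We begin with a local result, and then show that the norm cannot blow up.

\begin{proposition}\label{local}
Let $s\ge2$. Data of size $M$ in $X^s$ generate a unique solution, on a time interval whose length depends only on $s$ and $M$.
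\end{proposition}
\begin{proof}
Starting from the data, solve $\cL Z^{n+1}=Q(Z^n,Z^{n+1})+F^n(\rho(a))\be$ for each $a$, with $F^n$ computed from $Z^n$ by \eqref{force}. On sets bounded for $\sup_a\|\cdot\|_s$, the force is bounded in $H^s$ and is Lipschitz from $\sup_a\|\cdot\|_{s-1}$ to $H^{s-1}$. For a short time, Lemma \ref{linear} and \eqref{prod} then show that the iterates are bounded by $2M$ in $X^s$ and contract in $X^{s-1}$, uniformly in $a$. They are Borel in $a$ by continuous dependence. The limit solves \eqref{ext}, and has the required regularity by Lemma \ref{linear}. It stays in $X^s_c$ since the constraint propagates. The contraction estimate also gives uniqueness.
\end{proof}

\subsection{Energy and pointwise estimates}

In this subsection $Z$ is a solution on $[0,T')$, where $T'\le T$, with data of size $M$ in $X^2$. The constants do not depend on $T'$.

\begin{lemma}\label{energy}
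One has $\int_0^{T'}|\zeta|_{L^\infty}^2dt\le C$.
\end{lemma}
\begin{proof}
Define
\[
E=\frac12\iint\rho h\tilde u^2\,dx\,d\mu+\frac12\int_0^{\rb}|\eta|_{L^2}^2dr,\qquad D=\int_0^{\rb}|\px\eta|_{L^2}^2dr,
\]
and $S=\iint(h\log h-h+1)\,dx\,d\mu$. Since $\pt h+\px(hv)=0$, the first term of $E$ has derivative $-\iint h\tilde u\,\px\psi(\rho)$. By Fubini's theorem, the second has derivative
\[
\iint\psi(\rho)\pt h=\iint\big(h\tilde u+\uu(h-1)\big)\px\psi(\rho)-D.
\]
Therefore
\begin{equation}\label{Eid}
E'+D=\iint\uu\,(h-1)\,\px\psi(\rho)\,dx\,d\mu.
\end{equation}
The Cauchy--Schwarz inequality in $r$ gives
\begin{equation}\label{psiD}
\big|\sup_{r\in I}|\px\psi(r)|\big|_{L^2}^2\le\rb D.
\end{equation}
Next, $\int|h-1|d\mu=\zeta+2\int(1-h)_+d\mu$. We have $\rs|\zeta|^2_{L^2}\le2E$ and $(1-h)_+^2\le2(h\log h-h+1)$. Hence the right-hand side of \eqref{Eid} is at most $C(E+S)^{1/2}D^{1/2}$. Since $\int(h-1)\px\ell\,dx=0$, we also have
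\[
S'=\iint h\big(\tilde u\,\px\ell-(\px\ell)^2\big)\le CE.
\]
Thus $(E+S)'+D/2\le C(E+S)$, which bounds $E$ and $\int_0^{T'}D$. Finally, $|\zeta|_{L^\infty}^2\le C|\zeta|_{H^1}^2\le C(E+D)$.
\end{proof}

\begin{lemma}\label{pointwise}
One has $|\ell|+|u|+|v|\le C$ for all $(t,x,a)$.
\end{lemma}
\begin{proof}
Let $U(t)=\sup_{x,a}\max(|u|,|v|)$. By \eqref{force},
\[
|F(r)|\le2U\int h\,d\mu\le2\big(M+|\zeta|_{L^\infty}\big)U.
\]
The maximum principle for the last two equations of \eqref{ext} yields
\[
U(t)\le U(0)+2\int_0^t\big(M+|\zeta|_{L^\infty}\big)U.
\]
By Lemma \ref{energy} and Gronwall's lemma, $U\le C$. Now $(\pt-\px^2)\ell=-\px u-v(u-v)$. The derivative of the heat kernel has $L^1$ norm at most $Ct^{-1/2}$, so Duhamel's formula bounds $\ell$.
\end{proof}

\subsection{Global solutions}

\begin{theorem}\label{global}
Let $s\ge2$ and $M>0$. Any data of size $M$ in $X^s$ generate a unique global solution. For every $T>0$,
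\[
\sup_{0\le t\le T}\ \sup_{a}\|Z(t,a)\|_s\le C,
\]
where $C$ depends only on $s,M,T,I$ (and $L$). In particular, for multi-layer systems it is independent of the number of layers, of their individual depths and of the density jumps.
\end{theorem}
\begin{proof}
By Proposition \ref{local} it suffices to prove the bound on any interval of existence $[0,T')\subset[0,T]$. Put $y_\sigma(t)=\sup_a\|Z(t,a)\|_\sigma$. Lemma \ref{pointwise} and the tame product and composition estimates give, for $0\le\sigma\le s$,
\[
|v(u-v)|_{H^\sigma}+|e^\ell(u-v)|_{H^\sigma}\le C\|Z\|_\sigma,\qquad |F(r)|_{H^\sigma}\le Cy_\sigma.
\]
Since $|(v\px u,\tilde u)_{L^2}|=\frac12|\int\tilde u^2\px v|\le C|\px v|_{L^2}|\tilde u|_{L^2}$, testing \eqref{ext} in $L^2$ gives
\[
\frac d{dt}\|Z\|_0^2+|\px v|_{L^2}^2\le Cy_0^2.
\]
This bounds $y_0$, and bounds $\px v$ in $L^2_tL^2_x$. The heat equation for $\tilde v$ then has a source bounded in $L^2_tL^2_x$, so $\px v$ is bounded in $L^2_tH^1_x$. All these bounds are uniform in $a$.

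Let $1\le\sigma\le s$ and $\beta=|\px v|_{H^{\max(1,\sigma-1)}}$. Assume that $y_{\sigma-1}$ is bounded and that $\beta$ is bounded in $L^2_t$, uniformly in $a$. We have just proved this for $\sigma=1$. Then $|(u-2v)\px v|_{H^{\sigma-1}}\le C\|Z\|_\sigma$, by Lemma \ref{pointwise} if $\sigma=1$ and by the algebra property otherwise. Test \eqref{ext} in $H^\sigma$, pairing this term with $\tilde v\in H^{\sigma+1}$. With \eqref{prod} and Young's inequality we find
\[
\frac d{dt}\|Z\|_\sigma^2+|\px v|_{H^\sigma}^2\le C(1+\beta)\|Z\|_\sigma^2+Cy_\sigma^2.
\]
Gronwall's lemma for fixed $a$ gives $y_\sigma^2(t)\le C+C\int_0^ty_\sigma^2$. Hence $y_\sigma$ is bounded, and so is $\px v$ in $L^2_tH_x^\sigma$. This closes the induction.
\end{proof}

We shall need three further properties of these solutions.

\begin{lemma}\label{props}
The following hold uniformly for $t\in[0,T]$.
\begin{enumerate}
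\item $\|Z(t,a)-Z(t,b)\|_{s-1}\le C\big(\|Z^0(a)-Z^0(b)\|_{s-1}+|\rho(a)-\rho(b)|\big)$.
\item With density labels, let $s\ge3$, $\uh\in L^\infty$ and $Z^0\in W^{2,\infty}(I;X_c^s)$. Then $Z(t)$ is bounded in $W^{2,\infty}(I;X_c^{s-2})$.
\item If $(\ell^0,\tilde u^0)$ is bounded in $\mathcal S$ uniformly in $a$, then so are $h-1$ and each of its time derivatives.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By \eqref{force}, $r\mapsto F(r)$ is Lipschitz with values in $H^s$. Apply Lemma \ref{sheet}.

2. Here $\partial_r^2\psi=-\uh(h-1)$, so $F$ is bounded in $W^{2,\infty}(I;H^s)$. Let $Y=\frac12(Z(r+\delta)+Z(r-\delta))$. By \eqref{cov}, \eqref{prod} and the first point, $\cL Y-Q(Y,Y)-F(r)\be$ is $\mathcal O(\delta^2)$ in $H^{s-2}$. Lemma \ref{sheet} gives $\|Y-Z(r)\|_{s-2}\le C\delta^2$, which bounds the second difference quotients.

3. Theorem \ref{global} applies for every $s$. Let $\omega=\min(1+|x|,n)^k$, so that $|\omega'|\le k\omega$, and let $y=|\omega(\ell,\tilde u,\tilde v)|_{L^2}^2$. By \eqref{force}, $|\omega F|^2_{L^2}\le C\sup_ay$. As $u$, $v$ and $\px v$ are bounded, testing \eqref{ext} against $\omega^2(\ell,\tilde u,\tilde v)$ gives $y'+|\omega\px v|_{L^2}^2\le C_k\sup_ay$. Apply Gronwall's lemma and let $n\to\infty$. Interpolation with the Sobolev bounds gives bounds in $\mathcal S$, and the equations give the time derivatives.
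\end{proof}

\section{Convergence estimate}\label{s5}

In this section $s\ge3$, the measure $\mu$ is atomless, and $Z$ is the solution generated by data of size $M$ in $X^s$. Its potential and force are $\psi$ and $F$. Given depths $m_i$, densities $\rho_i$ and functions $Y_i\in C([0,T];X_c^s)$, we measure consistency by
\begin{equation}\label{res}
R_i=\cL Y_i-Q(Y_i,Y_i)-F(\rho_i)\be,\qquad \mathcal R(r)=\sum_jm_j\min(r,\rho_j)\,q(Y_j)-\psi(r).
\end{equation}

\subsection{Consistency}

\begin{lemma}\label{cons1}
Assume that $(\ell^0,\tilde u^0)$ is bounded in $\mathcal S$ uniformly in $a$. For each $N$ there are at most $N$ labels $a_i$ and depths $m_i>0$, with $\sum m_i=\mu([0,1])$, such that the choice $\rho_i=\rho(a_i)$, $Y_i=Z(\cdot,a_i)$ gives, on $[0,T]$,
\[
R_i=0,\qquad\sup_{r\in I}|\mathcal R(r)|_{H^{s-1}}\le CN^{-2}.
\]
\end{lemma}
\begin{proof}
Let $f(a)=h(\cdot,\cdot,a)-1$, viewed in $L^\infty(0,T;H^{s-1})$. Interpolate it in time by polynomials of degree $5$ on $p$ equal subintervals, and project it in $x$ on the first $p$ Hermite functions. The result lies in a fixed space of dimension $6p^2$. By Lemma \ref{props}(3) the error is at most $Cp^{-6}$, uniformly in $a$. So Lemma \ref{quad} applies, and we take $\sum m_i\delta_{a_i}=\nu$.
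\end{proof}

For the second construction, let $A_1,\dots,A_N$ be a partition of $[0,1]$ into consecutive intervals. Those of measure zero are ignored. Denote by $\av\cdot_i$ the $\mu$-average on $A_i$, and set
\begin{equation}\label{layers}
\begin{gathered}
m_i=\mu(A_i),\qquad\rho_i=\av\rho_i,\qquad
\delta_i^2=\big\langle|\rho-\rho_i|^2+\|Z^0-\av{Z^0}_i\|_{s-1}^2\big\rangle_i,\\
\Delta=\sum_im_i\delta_i^2+\max_i\,m_i\av{|\rho-\rho_i|}_i.
\end{gathered}
\end{equation}
In a Hilbert space, the variance is half the mean square of the pairwise differences. Lemma \ref{props}(1) therefore implies
\begin{equation}\label{var}
\big\langle\|Z(t)-\av{Z(t)}_i\|_{s-1}^2\big\rangle_i\le C\delta_i^2,\qquad0\le t\le T.
\end{equation}

\begin{lemma}\label{cons2}
For $Y_i=\av Z_i$ one has $|R_i|_{H^{s-2}}\le C(\delta_i^2+\Delta)$ and $\sup_r|\mathcal R(r)|_{H^{s-1}}\le C\Delta$ on $[0,T]$.
\end{lemma}
\begin{proof}
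By \eqref{cov},
\[
R_i=\av{Q(Z-Y_i,Z-Y_i)}_i+\big(\av{F(\rho)}_i-F(\rho_i)\big)\be.
\]
The first term is $\mathcal O(\delta_i^2)$ by \eqref{prod} and \eqref{var}. For the second,
\[
\av{F(\rho)}_i-F(\rho_i)=-\int\big[\av{\Gamma(\rho,\rho(b))}_i-\Gamma(\rho_i,\rho(b))\big]\px h(b)\,d\mu(b).
\]
If $b\notin A_i$, then $\Gamma(r,\rho(b))$ coincides with one of the smooth functions $1$ and $\rho(b)/r$ on the convex hull of $\rho(A_i)$. Since $\av{\rho-\rho_i}_i=0$, the bracket is $\mathcal O(\delta_i^2)$. If $b\in A_i$, the bracket is $\mathcal O(\av{|\rho-\rho_i|}_i)$, and these labels have mass $m_i$. This proves the first bound.

Write $w(r')=\min(r,r')$. Then $-\mathcal R(r)$ is the sum over $j$ of $m_j$ times
\[
\big\langle(w(\rho)-w(\rho_j))(q(Z)-q(Y_j))\big\rangle_j+w(\rho_j)\av{q(Z)-q(Y_j)}_j+\av{w(\rho)-w(\rho_j)}_j\,q(Y_j).
\]
The first two terms are $\mathcal O(\delta_j^2)$ in $H^{s-1}$, by \eqref{var} together with the Cauchy--Schwarz inequality and Taylor's formula respectively. The third is $\mathcal O(\av{|\rho-\rho_j|}_j)$. It vanishes unless $\rho-r$ changes sign on $A_j$, which happens for at most one $j$.
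\end{proof}

\subsection{Stability}

\begin{proposition}\label{stab}
Let $(Z_i)$ be a multi-layer solution with depths $m_i$, densities $\rho_i$ and data of size $M$ in $X^s$. Let the $Y_i$ be uniformly bounded in $C([0,T];X^s_c)$, and set
\[
\varepsilon_i=\|(Z_i-Y_i)(0)\|_{s-2}+\sup_{t\le T}|R_i|_{H^{s-2}},\qquad
\varepsilon=\sum_jm_j\varepsilon_j+\sup_{t\le T,\,r\in I}|\mathcal R(r)|_{H^{s-1}}.
\]
Then, on $[0,T]$,
\[
\sup_{r\in I}|(\psi_N-\psi)(r)|_{H^{s-1}}\le C\varepsilon,\qquad\|Z_i-Y_i\|_{s-2}\le C(\varepsilon_i+\varepsilon).
\]
\end{proposition}
\begin{proof}
Let $p(t)=\sup_r|(\psi_N-\psi)(r)|_{H^{s-1}}$. The $Z_i$ are uniformly bounded in $X^s$ by Theorem \ref{global}. Lemma \ref{sheet} and \eqref{res} give
\[
\|(Z_i-Y_i)(t)\|_{s-2}\le C\Big(\varepsilon_i+\int_0^tp\Big),\qquad p\le\varepsilon+C\sum_jm_j\|Z_j-Y_j\|_{s-2}.
\]
Hence $p\le C\varepsilon+C\int_0^tp$, and Gronwall's lemma concludes.
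\end{proof}

\subsection{Convergence}

\begin{theorem}\label{main}
Let $s\ge3$ and $M,T>0$. Let $Z$ be the global solution generated by data of size $M$ in $X^s$, with $\mu$ atomless. The following hold for every $N\ge1$ and all $t\in[0,T]$, with constants independent of $N$ and of the stratification.
\begin{enumerate}
\item \emph{(Measurable data.)} Assume that $(\ell^0,\tilde u^0)$ is bounded in $\mathcal S$ uniformly in $a$. There are at most $N$ labels $a_i$ and depths $m_i>0$ such that the multi-layer solution with densities $\rho(a_i)$ and data $Z^0(a_i)$ satisfies
\[
\max_i\|Z_i-Z(\cdot,a_i)\|_{s-2}+\sup_{r\in I}|(\psi_N-\psi)(r)|_{H^{s-1}}\le\frac C{N^2}.
\]
\item \emph{(Arbitrary layers.)} For any partition into intervals, the multi-layer solution with parameters \eqref{layers} and data $\av{Z^0}_i$ satisfies
\[
\|Z_i-\av Z_i\|_{s-2}\le C(\delta_i^2+\Delta),\qquad\sup_{r\in I}|(\psi_N-\psi)(r)|_{H^{s-1}}\le C\Delta.
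\]
For fixed data, $\Delta\to0$ as the mesh of the partition tends to zero.
\item \emph{(Data of bounded variation.)} Assume that $Z^0:[0,1]\to X^{s-1}$ has total variation at most $M$. Let the $A_i$ be the preimages of $N$ equal subintervals of $[0,2M+\rb]$ under
\[
a\mapsto\mu([0,a])+\rho(a)+\operatorname{Var}(Z^0;[0,a]).
\]
Then all the errors in the second point are at most $C/N^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The estimates in the first two points follow from Proposition \ref{stab}, with Lemmas \ref{cons1} and \ref{cons2} respectively. As the mesh tends to zero, $\max m_i\to0$ because $\mu$ is atomless. Also $\sum m_i\delta_i^2\to0$, because averaging is a contraction of $L^2(\mu;\R\times X^{s-1})$ and continuous functions are dense in that space. In the third point, the mass of $A_i$ and the oscillations of $\rho$ and $Z^0$ on $A_i$ are at most $(2M+\rb)/N$. Hence $\delta_i^2+\Delta\le CN^{-2}$.
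\end{proof}

\begin{remark}
Taking $r=\rs$ gives the same estimates for the free surface. Proposition \ref{stab} also allows for errors in the initial data, with no smallness condition. The labels and depths in the first point depend on the solution and on $T$.
\end{remark}

\begin{remark}
The discretization of \cite{Adim} is covered as well. With density labels, assume $0\le\uh\in W^{2,\infty}$ and $Z^0\in W^{2,\infty}(I;X^s_c)$. Take for $\rho_i$ the midpoints of a uniform grid, $m_i=|I|\uh(\rho_i)/N$ and $Y_i=Z(\cdot,\rho_i)$. Then $R_i=0$. By Lemma \ref{props}(2), $\mathcal R$ is the error of the midpoint rule for a function whose derivative has bounded variation. So Proposition \ref{stab} gives the rate $N^{-2}$ for all $N$ and $T$.

The norm used in \cite{Adim} also contains two vertical difference quotients. If in addition $\inf\uh>0$ and $s$ is large enough, Theorem \ref{global} and Lemma \ref{props}(2) verify the assumptions of \cite[Theorem 5.5]{Adim} for every $T$. That estimate thus holds on all bounded time intervals too.
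\end{remark}

\section{Optimality and infinite times}\label{s6}

\subsection{Optimality of the rate}

The error on the potential cannot be $o(N^{-2})$ because $\psi_N$ is piecewise affine in $r$. One might still hope that special nodes, as in Gaussian quadrature, improve the error in the layers themselves. They do not.

\begin{theorem}\label{lower}
On $\R$, use density labels with $\uh$ bounded between positive constants. Let $\phi_1,\phi_2\in C_c^\infty(\R)$ be non-negative and non-zero, with disjoint supports. Let $Z$ be the solution with
\[
h^0=1+\phi_1(x)+\phi_2(x)\log(r/\rs),\qquad u^0=0.
\]
For all $T,M>0$ there is $c>0$ such that every $N$-layer solution with $\rho_i\in I$ and $\sum m_i\le M$, whatever its initial data, satisfies $\sup_r|(\psi_N-\psi)(0,\cdot,r)|_{L^2}\ge cN^{-2}$ and
\[
\varepsilon:=\sup_{t\le T}\Big(\max_i\|Z_i-Z(\cdot,\rho_i)\|_1+|\zeta_N-\zeta|_{L^2}\Big)\ge\frac c{N^2}.
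\]
\end{theorem}
\begin{proof}
At $t=0$, the function $r\mapsto(\psi(r),\phi_1)_{L^2}$ has second derivative $-\uh|\phi_1|^2_{L^2}$. Since $\psi_N$ is affine on an interval of length at least $|I|/(N+1)$, the first bound follows.

For the second we may assume $\varepsilon\le1$. Let $\nu=\sum m_i\delta_{\rho_i}$. For $\chi\in C_c^\infty((0,T)\times\R)$, put $f_\chi(r)=\iint(h(t,x,r)-1)\px\chi\,dx\,dt$. Subtracting the equations for $u_i$ and $u(\cdot,\rho_i)$ and testing against $\chi$ gives $|\iint(\psi_N-\psi)(\rho_i)\px\chi|\le C_\chi\varepsilon$. Replace $h_j$ by $h(\cdot,\rho_j)$ in $\psi_N$ and $\zeta_N$, at a cost $\mathcal O(\varepsilon)$. We obtain
\begin{equation}\label{moments}
\max_i\Big|\int\min(\rho_i,r)f_\chi(r)\,d(\nu-\mu)(r)\Big|+\Big|\int f_\chi\,d(\nu-\mu)\Big|\le C_\chi\varepsilon.
\end{equation}

Choose $\chi_j=-\vartheta(t)\phi_j'(x)/|\phi_j'|_{L^2}^2$, where $\vartheta\ge0$ has integral $1$ and support in $(0,\tau)$, and write $f_j=f_{\chi_j}$. By Lemma \ref{props}(2), $\pt h=-\px(hv)$ is bounded in $W^{2,\infty}(I;L^2)$. Hence $f_1=1+\mathcal O(\tau)$ and $f_2=\log(r/\rs)+\mathcal O(\tau)$ in $W^{2,\infty}(I)$. Fix $\tau$, independently of $N$, so small that $f_1\ge1/2$ and that $\theta=f_2/f_1$ satisfies $\theta'\ge0$ and $\theta''\le-c$.

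Let $G(r)=\int\min(r,r')f_1(r')\,d(\nu-\mu)(r')$, and set $\rho_0=\rs$ and $\rho_{N+1}=\rb$. By \eqref{moments}, $|G(\rho_i)|\le C\varepsilon$ for $0\le i\le N$. Between consecutive nodes, $G''=f_1\uh\ge c$. On the last interval, $G'(r)=-\int_r^{\rb}f_1\uh\le-c(\rb-r)$. It follows that, for $0\le i\le N$,
\begin{equation}\label{parab}
G(r)\le C\varepsilon-c(r-\rho_i)(\rho_{i+1}-r)\quad\text{on }[\rho_i,\rho_{i+1}].
\end{equation}
Differentiation shows that $\theta(r')=\alpha+\theta'(\rb)r'-\int_I\theta''(r)\min(r,r')\,dr$ for some constant $\alpha$. Integrate this against $f_1\,d(\nu-\mu)$ and use \eqref{parab}:
\[
\int f_2\,d(\nu-\mu)=\frac\alpha{\rs}G(\rs)+\theta'(\rb)G(\rb)-\int_I\theta''G
\le C\varepsilon-c\sum_{i=0}^N(\rho_{i+1}-\rho_i)^3.
\]
The left-hand side is at least $-C\varepsilon$ by \eqref{moments}, and the sum is at least $|I|^3/(N+1)^2$.
\end{proof}

\subsection{Failure of uniformity in time on the line}

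\begin{theorem}\label{line}
On $\R$, let $\mu$ be the Lebesgue measure, $\rho$ a constant and $s\ge3$. There is $c>0$ with the following property. For every partition having $1/2$ as an endpoint, there are data of size $1$ in $X^s$, with $\Delta+\max_i\delta_i^2$ arbitrarily small, for which the solutions of Theorem \ref{main}(2) satisfy
\[
\sup_{t\ge0}\,\max_i\|Z_i-\av Z_i\|_3\ge c.
\]
\end{theorem}
\begin{proof}
\emph{The data.} Let $\chi=e^{-x^2}$ and $\phi=(1-e^{-2\epsilon\chi})^{1/2}$, which is $\mathcal O(\sqrt\epsilon)$ in $\mathcal S$. Take $v=\uu=1/2$ for $a<1/2$, and $v=\uu=-1/2$ otherwise. In the lower half of the fluid take $h=1$. On the two halves of each upper interval $A_i$ take $h=1+\phi(x-t/2)$ and $h=1-\phi(x-t/2)$. Then $\psi=0$, and with $u=v+\px\ell$ this is an exact solution. Both $\Delta+\max\delta_i^2$ and the distance from $\av Z_i$ to the unperturbed streams are $\mathcal O(\epsilon)$, for all times.

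By uniqueness, the multi-layer solution consists of two layers of depth $1/2$, which we index by $\pm$. The unknown $W=(\ell_+,\tilde u_+,\ell_-,\tilde u_-)$ starts from $\epsilon W_0$, where $W_0=(-\chi,-\chi',0,0)$. It suffices to find $c>0$ and arbitrarily small $\epsilon$ such that $\sup_t|W|_{H^3}\ge c$. Write $\pt W={\sf A}W+B(W)$, with linear part
\[
(\pt\pm\tfrac12\px)\ell_\pm+\px\tilde u_\pm=\px^2\ell_\pm,\qquad(\pt\pm\tfrac12\px)\tilde u_\pm+\px\xi=0,\qquad\xi=\tfrac12(\ell_++\ell_-).
\]
The remainder $B$ consists of the terms $\tilde v\px\ell$, $\tilde v\px\tilde u$ and $(e^\ell-1)\px\ell$. If $|W|_{H^3}\le1$, then
\begin{equation}\label{nl}
|B(W)|_{L^2}\le C|W|^2_{W^{1,4}}\le C|W|_{H^{5/4}}^2\le C|W|_{L^2}^{7/6}.
\end{equation}

\emph{Linear growth.} At frequency $k$, the eigenvalues $z$ of ${\sf A}$ with $\operatorname{Re}z>0$ are the zeros of
\[
\mathcal D(z,k)=1+\frac12\sum_\pm\Big(\frac1{z\pm ik/2}-\frac1{z\pm ik/2+k^2}\Big).
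\]
For $k=1/2$ this function is real on $[0,\infty)$, equals $-1$ at $0$ and tends to $1$. So the supremum $\Lambda$ of the real parts of all eigenvalues is positive. For $\gamma>0$, let $\mathcal N=|\hat\xi|^2+\frac12\sum_\pm(|\hat{\tilde u}_\pm|^2+\gamma|\hat\ell_\pm|^2)$. Along the linear flow,
\[
\mathcal N'\le\sum_\pm\Big(\big(\tfrac1{16}-\tfrac\gamma2k^2\big)|\hat\ell_\pm|^2+\tfrac\gamma2|\hat{\tilde u}_\pm|^2\Big)\le\gamma\mathcal N\qquad\text{if }\gamma k^2\ge1.
\]
The other frequencies form a compact set. Hence $\Lambda<\infty$ and, taking $\gamma=\Lambda$, we get $\|e^{t\sf A}\|_{L^2\to L^2}\le Ce^{21\Lambda t/20}$.

For the solution $e^{t\sf A}W_0$, the Laplace transform of $\hat\xi(\cdot,k)$ is $-\hat\chi(k)/\big((2z+ik)\mathcal D(z,k)\big)$. As $\hat\chi\ne0$, it has a pole at every unstable eigenvalue. Let $\lambda=19\Lambda/20$. If $e^{-\lambda t}|e^{t\sf A}W_0|_{L^2}$ were bounded, Fubini's theorem would make this transform holomorphic in $\operatorname{Re}z>\lambda$ for almost every $k$. But there is a pole there for an open set of $k$. So this function of $t$ is unbounded.

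\emph{Nonlinear growth.} There are thus arbitrarily large times $\tau$ at which this function attains its maximum over $[0,\tau]$. Set $\epsilon=c/|e^{\tau\sf A}W_0|_{L^2}$, which tends to $0$ as $\tau\to\infty$. Then $|\epsilon e^{t\sf A}W_0|_{L^2}\le b(t):=ce^{\lambda(t-\tau)}$ on $[0,\tau]$, with equality at $\tau$. We may assume $\sup_t|W|_{H^3}\le1$. As long as $|W|_{L^2}\le2b$, Duhamel's formula, \eqref{nl} and $7\lambda/6>21\Lambda/20$ give
\[
|W(t)-\epsilon e^{t\sf A}W_0|_{L^2}\le Cb(t)^{7/6}\le b(t)/2,
\]
provided $c$ is small, independently of $\tau$. By continuity this holds up to $\tau$, and $|W(\tau)|_{L^2}\ge c/2$.
\end{proof}

\subsection{Uniformity in time in a closed basin}

We describe the basin $(0,L)$ with impermeable walls by reflection. That is, we work on $\R/2L\mathbb Z$ with $\ell$ even and $u,v$ odd. These symmetries are preserved by the flow and by averaging. A bar denotes the mean in $x$; the means $\bar h$ and $\bar\eta$ are independent of time. Set
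\[
P=\frac12\int_0^{\rb}|\eta-\bar\eta|_{L^2}^2dr,\qquad E_v=\frac12\iint\rho hv^2\,dx\,d\mu+P.
\]

\begin{lemma}\label{decay}
For any basin data of size $M$ in $X^2$, one has $E_v(t)\le C(1+t)^{-1/2}$ for all $t\ge0$, where $C=C(M,I,L)$.
\end{lemma}
\begin{proof}
Since $\uu=0$, identity \eqref{Eid} gives $E(t)+\int_0^tD\le C$. The last equation of \eqref{ext} can be written
\begin{equation}\label{mom}
\pt(hv)+\px(hv^2-h\px v)=hF(\rho).
\end{equation}
Together with $P'=\iint hv\,\px\psi(\rho)$, this gives the Bresch--Desjardins identity $E_v'=-\iint\rho h(\px v)^2$. So $E_v$ is non-increasing. By Poincar\'e's inequality, $\int_0^\infty P\le C\int_0^\infty D\le C$.

For the kinetic part we use the primitive of the thickness as a multiplier, as is usual for compressible flows. Let $\varphi=\int_0^x(h-\bar h)$. It is periodic and bounded, and $\pt\varphi=-hv$ because $v$ vanishes at $x=0$. For $\beta=h^2-\bar hh\log h$, the continuity equation gives $\frac d{dt}\int\beta=-\int h(h-\bar h)\px v$. Testing \eqref{mom} against $\varphi$, we obtain on each sheet
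\begin{equation}\label{virial}
\bar h\int hv^2=\frac d{dt}\int(\beta-hv\varphi)+\int h\varphi F(\rho).
\end{equation}
Here $C^{-1}\le\bar h\le C$ and $|\beta|\le C(1+h^2)$. Moreover
\[
\int h^2\le C|h|_{L^\infty}\le C\Big(1+\int h|u-v|\Big)\le C\Big(1+\int h(u^2+v^2)\Big).
\]
So $\iint(\beta-hv\varphi)\,dx\,d\mu$ is bounded uniformly in time. By \eqref{psiD} and the bound on $|\zeta|_{L^2}$, we have $\iint h|\varphi F(\rho)|\le C\sqrt D$. Integrating \eqref{virial} in $a$ and $t$ yields
\[
tE_v(t)\le\int_0^tE_v\le C(1+\sqrt t).\qedhere
\]
\end{proof}

\begin{theorem}\label{basin}
Let $s=3$ and $M,\varepsilon>0$. There is $\Delta_0>0$ such that, for all basin data of size $M$ with $\mu$ atomless and all partitions with $\Delta\le\Delta_0$, the solutions of Theorem \ref{main}(2) satisfy
\[
\mathcal E(t):=\int_0^{\rb}|\eta_N-\eta|_{L^2}^2dr+\sum_i\int_{A_i}\big|\sqrt{h_i}\,v_i-\sqrt h\,v\big|^2_{L^2}\,d\mu\le\varepsilon\qquad\text{for all }t\ge0.
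\]
In particular, for fixed data, $\sup_{t\ge0}|\zeta_N-\zeta|_{L^2}\to0$ as the mesh tends to zero.
\end{theorem}
\begin{proof}
Theorem \ref{main}(2) and \eqref{var} give $\sum_i\int_{A_i}\|Z_i-Z\|_1^2\,d\mu\le C_T\Delta$ on $[0,T]$. Write
\[
(\eta_N-\eta)(r)=\sum_i\int_{A_i}\Big(1_{\rho_i>r}(h_i-h)+(1_{\rho_i>r}-1_{\rho>r})(h-1)\Big)d\mu.
\]
The functions $\gamma_i(r)=\int_{A_i}|1_{\rho_i>r}-1_{\rho>r}|\,d\mu$ satisfy $\gamma_i\le m_i$ and $\int\gamma_i\,dr\le\Delta$. For each $r$, at most one of them is non-zero. Hence $\int(\sum_i\gamma_i)^2dr\le M\Delta$, and $\mathcal E\le C_T\Delta$ on $[0,T]$.

For $t\ge T$, the mean of $\eta_N-\eta$ is conserved, so it contributes at most $\mathcal E(0)$. The rest of $\mathcal E$ is bounded by Lemma \ref{decay}, applied to both solutions. Thus
\[
\sup_{t\ge0}\mathcal E(t)\le C_T\Delta+C(M,I,L)\,T^{-1/2}.
\]
Choose first $T$ and then $\Delta_0$. The last assertion follows from $\rs|\zeta_N-\zeta|_{L^2}^2\le\mathcal E$.
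\end{proof}

\end{document}
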